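\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,framed}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\trav}{\mathrm{time}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\pop}{\texttt{P-POP}}
\newcommand{\med}{\texttt{PlanToll}}

\title{Truthful Mediators Need Only Polylogarithmic Capacity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

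\begin{abstract}
A weak mediator for a routing game asks the players for their origins and destinations, posts a toll on each edge, and suggests routes that nobody has to follow. Known truthful mediators reach a nearly optimal flow only when the population dwarfs the network. We show that polylogarithmic capacity on each edge is enough. On every such network, our mediator induces a flow within a factor $1+\eta$ of optimal, and no player can gain more than an $\eta$ fraction of her own travel time by lying or disobeying, whatever the demands of the others. We also show that logarithmic capacity is necessary for any truthful mediator whose tolls are at most a constant multiple of the latencies.

The mediator comes from a black-box theorem. Any rule for coordinating a continuum of agents, however discontinuous, can be carried out on a finite population under joint differential privacy, with small relative error and polylogarithmic additive error on every resource. The theorem also gives mediators for games with no potential function, and jointly private packing algorithms with polylogarithmic supply when there are polynomially many types. With the same kind of supply, it turns any envy-free allocation rule into an exactly strategyproof mechanism.
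\end{abstract}

\section{Introduction}

In an atomic routing game, each of $n$ players picks a path from her origin to her destination in a network with $m$ edges, and the time needed to cross an edge grows with the number of players on it. A designer who wants the total travel time to be small faces three obstacles:
\begin{enumerate}
\item Selfish route choices can be far from optimal, so tolls are needed.
\item The right tolls and routes depend on the demands, which the designer does not know.
\item A player who is asked for her demand may lie, either to lower her tolls or to divert other traffic from her path.
\end{enumerate}

Rogers, Roth, Ullman and Wu~\cite{RRUW15} addressed all three with a \emph{weak mediator}. It collects unverified reports, posts anonymous tolls and suggests routes. By making the mediator jointly differentially private, they made \emph{good behavior} (report the truth, then follow the suggestion) an approximate ex-post Nash equilibrium that yields an approximately optimal flow.

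Their game must be very large. For $O(1)$-Lipschitz latencies bounded by $n$, the gain from deviating is $\tilde O(m^{3/2}n^{4/5})$ and the loss in average latency is $\tilde O(mn^{4/5})$. A path has at most $m$ edges. So the first bound falls below a player's travel time only if doubling that time takes on the order of $\sqrt m\,n^{4/5}$ more players on each edge of her path. Later work on jointly private optimization brought the required capacity of each resource down to about $\sqrt m$, and proved this optimal for general packing problems~\cite{HZ18}.

The number of cars that congests a road, however, has little to do with the size of the map. One would like it to be enough that each player is small compared with each \emph{edge}. There is reason to doubt this, because one report can affect many edges, and the traffic it displaces from all of them can land in one place.

We show that it is enough, up to logarithmic factors, and that a logarithmic factor is unavoidable. The reason turns out to have nothing to do with flows or convexity, and it applies to other games and to markets.

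\subsection{Our Techniques and Main Results}

The usual way to build a private mediator is to add noise to an optimization algorithm. We leave the optimization alone and run it on a fictitious population. Our mediator
\begin{enumerate}
\item computes the optimal routes and tolls for a fictitious population $g$;
\item privately tests whether the real players, following those routes, would produce the planned load on every edge; and
\item corrects $g$ and starts again if they would not.
\end{enumerate}
When all tests pass, we call $g$ \emph{self-consistent}. It may look nothing like the real population. Still, every real player is on a cheapest path at the planned loads, and the planned loads come true. These two facts certify both equilibrium and optimality.

The difficulty is that the number of corrections can be polynomial in $m$, and each one leaks information. We charge a correction only to the types (origin--destination pairs) that it involves. A potential argument shows that the average player is charged logarithmically many times. A type that is charged too often moves up to a new \emph{level}, which is tested and corrected separately. At most half of the players on a level ever leave it. So $O(\log n)$ levels suffice, and every player is charged polylogarithmically many times.

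Say that an edge has \emph{capacity} $B$ if it takes on the order of $B$ more players to double its latency (see Assumption~\ref{as:cap}).

\begin{theorem}[Informal]
Suppose every edge has capacity at least $C\eta^{-3}\log^{7/2}(mn/\eta)$. Then there is an efficient, jointly differentially private weak mediator under which no deviation from good behavior gains a player more than an $\eta$ fraction of her travel time. Good behavior yields a $(1+\eta)$-optimal flow with high probability. Conversely, on some networks, every mediator with this incentive guarantee and with tolls at most a constant multiple of the latencies needs capacity $\Omega(\eta^{-1}\log m)$.
\end{theorem}

The upper bound holds for every directed network and every demand profile. No two players need share a demand, and $n$ may be smaller than $m$. The incentive guarantee is relative to each player's own trip, so it is as meaningful for short trips as for long ones. The lower bound assumes nothing about privacy, running time or the quality of the flow.

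The search for $g$ uses the optimizer only as a black box, and this gives our most general result.

\begin{theorem}[Informal]
Take any rule that, given a population over a finite type set $\cS$, tells each type how to use $m$ resources. An $(\eps,\delta)$-differentially private algorithm finds a population $g$ with the following property. When the real players follow the rule's instructions for $g$, every resource has its planned load, up to a factor $1\pm\alpha$ and an additive error of $\sqrt{\log|\cS|}/(\alpha\eps)$ times logarithmic factors.
\end{theorem}

Section~\ref{sec:more} draws three more consequences: weak mediators for general games in which costs depend smoothly on loads, jointly private packing, and exactly strategyproof versions of envy-free allocation rules. When $|\cS|$ is polynomial in $m$, each needs only polylogarithmic capacity. Our algorithms take time polynomial in $|\cS|$, which for routing is at most $m^2$. We do not determine the exact powers of $\log m$ and $1/\eta$ in the capacity.

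\subsection{Related Work}

Marginal-cost tolls are classical~\cite{BMW56}, and fixed tolls for known demands are well understood~\cite{CDR03,FJM04}. Tolls that work for all demands exist only for special families of latencies~\cite{CKS18}, and they do not tell the players which routes to take.

McSherry and Talwar~\cite{MT07} first derived incentives from differential privacy~\cite{DMNS06}. Joint differential privacy and its use for mediators are due to Kearns et al.~\cite{KPRU14}. Weak mediators were built for congestion games in~\cite{RR14,RRUW15} and for aggregative games in~\cite{CKRW15}, in each case with error polynomial in the number of resources. Our argument from privacy to incentives is a multiplicative version of theirs. In private allocation, polylogarithmic supply was known to suffice for matchings~\cite{HHRRW14}, while algorithms for general packing and convex programs need supply polynomial in $m$~\cite{HHRW16,HZ18}.

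Our algorithm builds on private multiplicative weights~\cite{HR10}. Charging a threshold test only to the individuals it involves is due to Kaplan, Mansour and Stemmer~\cite{KMS21} and Cohen and Lyu~\cite{CL23}; see~\cite{NT26} for charging with weights. Lemma~\ref{lem:onetest} is a direct proof of the form of this principle that we need.

The closest earlier work is the PREM algorithm of Ghazi et al.~\cite{PREM}. It combines these tools with a halving argument to answer a \emph{fixed} family of queries, with an error bound of the same form as ours. We take the halving idea from it. We cannot apply it directly, because our queries depend on our output and range over a family that can be exponentially large. PREM freezes part of the domain once it is accurate there on every query. Here a later correction can change all the queries, so we keep all levels active at once. Tests that depend on the hypothesis being tested are familiar from multicalibration~\cite{HKRR18}.

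Azevedo and Budish~\cite{AB19} showed that envy-free mechanisms are approximately strategyproof in the limit, when types are drawn independently from a fixed finite set. Obtaining exact strategyproofness by learning prices from a sample is a standard device~\cite{BBHM08,Has18}. Its analysis by uniform convergence controls the demand for each good when supplies are polynomial in $m$~\cite{HMRRV16}. Logarithmic supply was known to suffice for welfare maximization, where convex duality is available~\cite{AD15}. Theorem~\ref{thm:market} covers every envy-free rule. It uses the fact that private algorithms generalize~\cite{DFHPRR15,BNSSSU16}.

\section{Model}

\subsection{Routing Games with Capacities}

A routing game has a directed graph $G=(V,E)$ with $m$ edges, a latency function $\ell_e:\R_{\ge0}\to\R_{\ge0}$ on each edge, and $n\ge2$ players. The type set $\cS$ consists of the ordered pairs of distinct vertices joined by a path, so $|\cS|\le m^2$. Let $\cF(s)$ be the set of simple paths for the pair $s$. Player $i$ has a private type $s_i$ and chooses a path $P_i\in\cF(s_i)$.

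The \emph{load} $y_e$ is the number of players on $e$. The \emph{travel time} of player $i$ is $\sum_{e\in P_i}\ell_e(y_e)$, and the total latency is $\Phi(y)=\sum_e y_e\ell_e(y_e)$. We write $\OPT(\bs)$ for the least total latency possible for the profile $\bs=(s_1,\dots,s_n)$.

\begin{assumption}[Capacity $B$ and elasticity $d$]\label{as:cap}
Let $B,d\ge1$. Each $\ell_e$ is continuously differentiable, $y\ell_e(y)$ is convex, and
\[
0\le (y+B)\,\ell_e'(y)\le d\,\ell_e(y)\qquad\text{for all }y\ge0 .
\]
\end{assumption}

The standard traffic latencies $\ell_e(y)=a_e(1+(y/c_e)^{k_e})$, with $k_e\ge1$ and arbitrary $a_e\ge0$, satisfy this with $B=\min_e c_e$ and $d=2\max_e k_e$. The assumption bounds one player's \emph{relative} effect on an edge, whereas the Lipschitz condition of~\cite{RRUW15} bounds her absolute effect. Integrating it gives
\begin{equation}\label{eq:growth}
\ell_e(y)\le\ell_e(y')\le\Big(\frac{y'+B}{y+B}\Big)^{d}\ell_e(y)\qquad\text{for }0\le y\le y'.
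\end{equation}

\subsection{Mediators}

A \emph{weak mediator} is a randomized algorithm that receives a report in $\cS\cup\{\bot\}$ from each player, where $\bot$ means opting out. It announces tolls $\tau\in\R_{\ge0}^m$ and privately suggests a path in $\cF(s)$ to each player who reported a type $s$. A player's \emph{cost} is her travel time plus the tolls on the path she actually takes. A \emph{deviation} consists of any report, together with any rule for choosing a path in $\cF(s_i)$ after seeing the tolls and the suggestion.

Let $\cost_i(\bs)$ and $\trav_i(\bs)$ be the expected cost and travel time of player $i$ when everyone follows good behavior.

\begin{definition}
Good behavior is an \emph{$\eta$-relative ex-post Nash equilibrium} if, for every $\bs\in\cS^n$ and every $i$, every unilateral deviation by $i$ has expected cost at least $\cost_i(\bs)-\eta\cdot\trav_i(\bs)$.
\end{definition}

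We measure the gain against travel time so that a mediator cannot meet the definition by inflating everyone's cost.

\begin{definition}
A mediator is \emph{$\kappa$-moderate} if $\E[\ell_e(y_e)+\tau_e]\le\kappa\,\E[\ell_e(y_e)]$ under good behavior, for every profile and every edge.
\end{definition}

\begin{definition}[\cite{DMNS06,KPRU14}]
An algorithm $M$ is \emph{$(\eps,\delta)$-differentially private} (DP) if
$\Pr[M(\bs)\in O]\le e^\eps\Pr[M(\bs')\in O]+\delta$
for all events $O$ and all report profiles $\bs,\bs'$ that differ in one coordinate $i$. It is \emph{jointly} differentially private (JDP) if this holds for all events determined by the outputs that the players other than $i$ see.
\end{definition}

Integrating the DP inequality shows that
\begin{equation}\label{eq:dpexp}
\E f(M(\bs))\le e^\eps\,\E f(M(\bs'))+\delta\sup f\qquad\text{for every }f\ge0 .
\end{equation}
If each player's output is computed from one DP signal, her own report and fresh randomness, then the algorithm is JDP. This is the billboard lemma~\cite{HHRRW14,RR14}.

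Our two results on routing are as follows. In statements about running time we treat real arithmetic and the solution of convex programs as exact.

\begin{theorem}\label{thm:main}
For each $d\ge1$ there is a constant $C_d$ with the following property. Let $\eta\in(0,1]$. Every routing game that satisfies Assumption~\ref{as:cap} with $B\ge C_d\,\eta^{-3}\ln^{7/2}(mn/\eta)$ has a weak mediator such that:
\begin{enumerate}
\item Good behavior is an $\eta$-relative ex-post Nash equilibrium.
\item Under good behavior, with probability at least $1-n^{-2}$, we have $\Phi(y)\le(1+\eta)\OPT(\bs)$, and every player's cost is at most $1+\eta$ times the cost of her best response to the realized flow.
\item The mediator is $(\eta,n^{-2})$-JDP and $3d$-moderate.
\item It solves polynomially many fractional multicommodity flow problems with convex costs, and otherwise runs in time polynomial in $m$, $n$ and $1/\eta$.
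\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:lower}
For each $\kappa\ge1$ there are $c_\kappa>0$ and $r_\kappa$ with the following property. For all integers $r\ge r_\kappa$ and $B\ge1$, there is a routing game with $m=4r^2$ edges and $n=O(\kappa^2rB)$ players that satisfies Assumption~\ref{as:cap} with $d=1$. If a $\kappa$-moderate mediator for this game makes good behavior an $\eta$-relative ex-post Nash equilibrium with $\eta\le1/2$, then $\eta B\ge c_\kappa\ln m$.
\end{theorem}

Some restriction on tolls is needed in Theorem~\ref{thm:lower}. Enormous generic tolls, fixed in advance, dictate every route and leave nothing to manipulate.

\subsection{Planners}

Now let $\cS$ be any finite type set, and let there be $m$ resources. Each type has a set of actions, and each action $a$ has a usage vector $x(a)\in[0,1]^m$. In routing, the actions are paths and $x(a)$ is an indicator vector.

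A \emph{population} is a vector $g\in\R_{\ge0}^{\cS}$. A \emph{planner} is any function that assigns to each population $g$ and each type $s$ a distribution $\sigma_s(g)$ over the actions of $s$. This includes the types with $g_s=0$. Put
\[
A(g)_{e,s}=\E_{a\sim\sigma_s(g)}[x_e(a)],\qquad \hat y(g)=A(g)\,g .
\]
We call $\hat y(g)$ the \emph{planned load}.

Given the reports of $n\ge 2$ players, let $h_s$ be the number who report $s$. If each player $i$ who reports a type $s_i$ independently draws $a_i\sim\sigma_{s_i}(g)$, the \emph{realized load} is $y=\sum_i x(a_i)$. Its mean given $g$ is $\mu=A(g)h$.

\begin{theorem}\label{thm:core}
Let $\alpha,\eps\in(0,1]$ and $\beta,\delta\in(0,1/2]$. For every planner, the algorithm $\pop$ of Section~\ref{sec:core} is $(\eps,\delta)$-DP and outputs a population $g\in[0,n]^{\cS}$. For every profile of reports, with probability at least $1-\beta$, all resources $e$ satisfy
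\[
|\mu_e-\hat y_e(g)|\le\alpha\hat y_e(g)+\Delta
\qquad\text{and}\qquad
|y_e-\hat y_e(g)|\le\alpha\hat y_e(g)+\Delta .
\]
Here $\Delta\ge1$ and
\[
\Delta=O\bigg(\frac{\Lambda^3\sqrt{\Lambda+\ln|\cS|}}{\alpha\eps}\bigg),
\qquad
\Lambda=\ln\frac{mn\ln(3|\cS|)}{\alpha\beta\delta}.
\]
The algorithm calls the planner $O(n\alpha^{-2}\log(n|\cS|))$ times and otherwise runs in time polynomial in $n$, $m$, $|\cS|$ and $1/\alpha$.
\end{theorem}

\section{Flow Mediator with Planned Tolls}

In this section we prove Theorem~\ref{thm:main}, using Theorem~\ref{thm:core} as a black box. There are three steps:
\begin{enumerate}
\item We define a planner whose tolls put every type on a cheapest path at the planned loads.
\item We show that the realized flow is nearly optimal whenever its loads are close to the planned ones.
\item We show that a player's cost is governed by one function of $g$, which privacy prevents her from influencing.
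\end{enumerate}

\subsection{Planned Tolls}

Given $g$, the planner computes a fractional flow that sends $g_s$ units along paths in $\cF(s)$ for each $s$, and whose load vector $\hat y$ minimizes $\Phi$. To do so it solves the convex program in edge variables, decomposes the solution into paths, and discards cycles. It sets
\[
\tau_e=\hat y_e\,\ell_e'(\hat y_e),\qquad p_e=\ell_e(\hat y_e)+\tau_e .
\]
Thus $p=\nabla\Phi(\hat y)$, and $\tau_e\le d\,\ell_e(\hat y_e)$ by Assumption~\ref{as:cap}.

Every path that carries flow is a shortest path for its pair under the lengths $p$. Otherwise, moving a little flow to a shorter path would lower $\Phi$. If $g_s>0$, let $\sigma_s(g)$ choose a path in proportion to the flow of type $s$ on it. If $g_s=0$, let it choose a fixed $p$-shortest path. In both cases $\sigma_s(g)$ is supported on $p$-shortest paths, and the planned load is $\hat y$.

\begin{framed}
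\noindent\textbf{Algorithm 1: $\med$.} Set
\[
\theta=\frac{\eta}{20d},\qquad \alpha=\frac{\theta}{2d},\qquad \eps=\theta,\qquad
U=2d\,(1+n|\cS|)^d,\qquad \beta=\delta=\frac{\theta}{U^2}.
\]
\begin{enumerate}
\item Run $\pop$ on the reports with the planner above, and obtain $g$.
\item Announce the planner's tolls $\tau$ for $g$.
\item Suggest an independent draw from $\sigma_s(g)$ to each player who reported a type $s$.
\end{enumerate}
\end{framed}

With these parameters, $\Lambda$ and $\ln|\cS|$ are $O(d\ln(mn/\eta))$. So we can choose $C_d$ such that the hypothesis of Theorem~\ref{thm:main} gives $\Delta\le\alpha B$.

Call a run \emph{accurate} if the load $y$ of the suggested paths satisfies
\begin{equation}\label{eq:accurate}
|y_e-\hat y_e|\le\alpha(\hat y_e+B)\qquad\text{for all }e .
\end{equation}
By Theorem~\ref{thm:core}, whatever the reports, the run is accurate with probability at least $1-\beta$.

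\begin{lemma}\label{lem:close}
In an accurate run, $|\ell_e(y_e)-\ell_e(\hat y_e)|\le\theta\,\ell_e(\hat y_e)$ for every $e$. Consequently
\[
(1-\theta)p_e\le\ell_e(y_e)+\tau_e\le(1+\theta)p_e .
\]
\end{lemma}

\begin{proof}
The ratio $(y_e+B)/(\hat y_e+B)$ lies in $[1-\alpha,1+\alpha]$. Apply~\eqref{eq:growth}, with $(1+\alpha)^d\le e^{\theta/2}\le1+\theta$ and $(1-\alpha)^d\ge1-\theta$.
\end{proof}

\subsection{Total Latency of the Suggested Flow}

Many edges may be nearly empty, and on those the error in~\eqref{eq:accurate} is large compared with the load. The next proof treats them separately, so that no loss accumulates over the $m$ edges.

\begin{lemma}\label{lem:opt}
In an accurate run with truthful reports, $\Phi(y)\le\frac{1+4\theta}{1-4\theta}\,\OPT(\bs)$.
\end{lemma}

\begin{proof}
Fix an edge, drop its subscript, and let $C(u)=u\ell(u)$. We claim that
\begin{equation}\label{eq:edge}
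(1-4\theta)C(y)-py\le(1+4\theta)C(z)-pz\qquad\text{for all }z\ge0 .
\end{equation}

Suppose first that $\hat y\le2y$. By Lemma~\ref{lem:close}, \eqref{eq:accurate} and Assumption~\ref{as:cap},
\begin{align*}
C(y)-C(\hat y)-p(y-\hat y)
&=y\big(\ell(y)-\ell(\hat y)\big)-\hat y\,\ell'(\hat y)(y-\hat y)\\
&\le\theta y\,\ell(\hat y)+d\alpha\,\hat y\,\ell(\hat y)
\;\le\;2\theta y\,\ell(\hat y)\;\le\;4\theta\,C(y).
\end{align*}
Since $C$ is convex and $p=C'(\hat y)$, we also have $C(\hat y)-p\hat y\le C(z)-pz$. Adding the two inequalities gives~\eqref{eq:edge}.

Suppose now that $\hat y>2y$. Then $\hat y<2(\hat y-y)\le2\alpha(\hat y+B)$. It follows that $\tau\le2\alpha d\,\ell(\hat y)=\theta\,\ell(\hat y)$ and, by~\eqref{eq:growth}, that $\ell(0)\ge(1-2\alpha)^d\ell(\hat y)\ge(1-\theta)\ell(\hat y)$. Hence
\[
p\le\frac{1+\theta}{1-\theta}\,\ell(0)\le(1+4\theta)\ell(z),
\]
so the right side of~\eqref{eq:edge} is nonnegative. The left side is nonpositive because $\ell(y)\le\ell(\hat y)\le p$. This proves the claim.

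Let $z$ be the load vector of an optimal flow for $\bs$. Every suggested path is $p$-shortest, so $\ip{p}{y}\le\ip{p}{z}$. Summing~\eqref{eq:edge} over the edges gives $(1-4\theta)\Phi(y)\le(1+4\theta)\Phi(z)$.
\end{proof}

\subsection{Analysis of $\med$}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We begin with bounds that hold in every run. Since $g\in[0,n]^{\cS}$, both $y_e$ and $\hat y_e$ are at most $n|\cS|$. So~\eqref{eq:growth} gives
\begin{equation}\label{eq:crude}
\ell_e(0)\le p_e\le U\ell_e(0),\qquad \ell_e(y_e)+\tau_e\le U\ell_e(0)\le Up_e .
\end{equation}

\emph{Incentives.} Fix $\bs$, a player $i$, and a deviation that leads to the reports $\bs'$. Let $D=D(g)$ be the $p$-length of a shortest path for her \emph{true} pair $s_i$. Let $D_0$ be the corresponding distance under the lengths $\ell_e(0)$. By~\eqref{eq:crude}, $D_0\le D\le UD_0$. Write $\bar D$ and $\bar D'$ for the expectations of $D$ under the reports $\bs$ and $\bs'$. Both are at least $D_0$.

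Under good behavior her path has $p$-length $D$. Her cost is at most $(1+\theta)D$ in an accurate run, and at most $UD\le U^2D_0$ in any run. Therefore
\begin{equation}\label{eq:truth}
\cost_i(\bs)\le(1+\theta)\bar D+\beta U^2D_0\le(1+2\theta)\bar D .
\end{equation}
Since $p_e\le2d\,\ell_e(\hat y_e)$, her travel time in an accurate run is at least $(1-\theta)D/(2d)$. Therefore
\begin{equation}\label{eq:time}
\trav_i(\bs)\ge\frac{1-\theta}{2d}\,(\bar D-\beta UD_0)\ge\frac{(1-\theta)^2}{2d}\,\bar D\ge\frac{\bar D}{3d}.
\end{equation}

The population $g$ is DP, so~\eqref{eq:dpexp} gives $\bar D\le e^\theta\bar D'+\delta UD_0\le e^\theta\bar D'+\theta\bar D$. Hence $\bar D'\ge(1-\theta)^2\bar D$.

Now consider the deviation, and let $y$ be the load of the paths suggested under $\bs'$. The other players obey. So on each edge $e$ that player $i$ actually uses, the actual load is at least $y_e$. By Lemma~\ref{lem:close}, in an accurate run she pays at least $(1-\theta)D$ whichever path she takes. Her expected cost is thus at least
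\[
(1-\theta)(\bar D'-\beta UD_0)\ge(1-\theta)^2\bar D'\ge(1-4\theta)\bar D .
\]
By~\eqref{eq:truth} and~\eqref{eq:time}, she gains at most $6\theta\bar D\le18d\theta\cdot\trav_i(\bs)\le\eta\cdot\trav_i(\bs)$. This proves item~1.

\emph{The realized flow.} A run is accurate with probability at least $1-\beta\ge1-n^{-2}$. In that case Lemma~\ref{lem:opt} applies, and $\frac{1+4\theta}{1-4\theta}\le1+10\theta\le1+\eta$ because $\theta\le1/20$. Moreover, each player pays at most $(1+\theta)D$, and any other path would cost her at least $(1-\theta)D$. This proves item~2.

\emph{Privacy, tolls and running time.} The mediator is $(\eps,\delta)$-JDP by the billboard lemma. By Lemma~\ref{lem:close} and~\eqref{eq:crude},
\[
\E[\tau_e]\le\frac{d}{1-\theta}\,\E[\ell_e(y_e)]+\beta U\ell_e(0)\le2d\,\E[\ell_e(y_e)],
\]
so it is $3d$-moderate. Item~4 follows from Theorem~\ref{thm:core}.
\end{proof}

\section{Computing a Self-Consistent Population under DP}\label{sec:core}

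This section proves Theorem~\ref{thm:core}.

\subsection{The Private Population Algorithm}

Each type $s$ has a weight $g_s$, a level and a charge. The parameters are
\begin{gather*}
b=\frac\alpha4,\qquad J=\lfloor\log_2n\rfloor+1,\qquad
K=\frac{4(1+\ln(n|\cS|))}{b^2},\qquad R=\lceil Kn\rceil,\\
\eps_0=\frac{\eps}{8\sqrt{(JK+\ln(1/\delta))\ln(1/\delta)}},\qquad
W=\frac{\ln(8mJR/\beta)}{\eps_0},\qquad \Delta=5JW .
\end{gather*}
Here $b$ is the step size, $J$ is the number of levels, $K$ is the charge allowed on one level, and $R$ is the number of rounds. Note that $\eps_0\le b$ and $W\ge1$. The noise is logistic, with $\Pr[Z\ge t]=1/(1+e^{\eps_0t})$.

\begin{framed}
\noindent\textbf{Algorithm 2: $\pop$.} Put every type on level $1$, with weight $1/|\cS|$ and charge $0$. Repeat the following round $R$ times, and then return $g$.
\begin{enumerate}
\item Call the planner to obtain $A=A(g)$.
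\item Go through the triples $(e,j,\omega)\in[m]\times[J]\times\{+1,-1\}$ in a fixed order. For each one, set
\[
q_s=\begin{cases}A_{e,s}&\text{if $s$ is on level $j$,}\\0&\text{otherwise,}\end{cases}
\qquad v=\omega\ip{q}{h-g}-2b\ip{q}{g},
\]
and draw fresh noise $Z$. The test \emph{fires} if $v+Z\ge2W$. Stop at the first test that fires. If none fires, return $g$.
\item Use the $j$, $q$ and $\omega$ of the test that fired. For each type $s$ on level $j$, set $g_s\gets\min\{n,\;g_se^{\omega bq_s}\}$ and add $q_s$ to its charge.
\item Move each type whose charge is at least $K$ up one level, and reset its charge to $0$. Reset its weight to $1/|\cS|$, or to $0$ if its new level is $J+1$.
\end{enumerate}
\end{framed}

Types on level $J+1$ take part in no further tests. This caps the total charge of every type in every execution, which is what privacy needs. The utility analysis shows that, with high probability, no reported type gets that far.

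\subsection{Privacy of the Private Population Algorithm}

We first show that the privacy loss of one test can be paid for only when it fires.

\begin{lemma}\label{lem:onetest}
Let $P$ and $P'$ be distributions with full support on $\{0,1\}$, and suppose the log-odds of $1$ under $P'$ exceed those under $P$ by $\xi\in\R$. If $\lambda\ge1$ and $\lambda|\xi|\le1/4$, then
\[
\E_{o\sim P}\exp\Big(\lambda\ln\frac{P(o)}{P'(o)}-3\lambda^2\xi^2o\Big)\le1 .
\]
\end{lemma}

\begin{proof}
Let $\pi=P(1)$. Then $P'(o)=P(o)e^{\xi o}/(1+\pi(e^\xi-1))$, and so
\[
\ln\frac{P(o)}{P'(o)}\le-\xi o+\pi(e^\xi-1)\le-\xi o+\pi(\xi+\xi^2).
\]
Put $u=\lambda\xi$, and note that $\lambda\xi^2\le u^2$. The expectation is at most
\[
e^{\pi(u+u^2)}\big(1+\pi(e^{-u-3u^2}-1)\big)\le\exp\big(\pi(u+u^2+e^{-u-3u^2}-1)\big).
\]
The number $w=u+u^2$ satisfies $|w|\le1/2$ and $w^2\le2u^2$. Thus $\ln(1-w)\ge-w-w^2\ge-u-3u^2$. This says that $e^{-u-3u^2}\le1-u-u^2$, so the last exponent is nonpositive.
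\end{proof}

\begin{lemma}\label{lem:private}
$\pop$ is $(\eps,\delta)$-DP.
\end{lemma}

\begin{proof}
The \emph{transcript} is the sequence of test outcomes $o_t\in\{0,1\}$, where $1$ means that the test fired. The outcomes so far determine all weights, levels and charges, and hence the next test. The whole transcript determines the output. It therefore suffices to show that the transcript is DP.

Suppose one report changes from $s$ to $s'$, and set $q_\bot=0$. Given the earlier outcomes, test $t$ fires with log-odds $\eps_0(v-2W)$. The change of report shifts these log-odds by $\xi_t=\eps_0\omega(q_{s'}-q_s)$. Since $q$ has entries in $[0,1]$,
\[
|\xi_t|\le\eps_0\qquad\text{and}\qquad\xi_t^2\le\eps_0^2(q_s+q_{s'}).
\]
On each of the $J$ levels, a type collects charge less than $K+1\le2K$. So every transcript satisfies
\[
\sum_t\xi_t^2o_t\le4JK\eps_0^2\le\frac{\eps^2}{16\ln(1/\delta)} .
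\]

Let $\cL$ be the log-likelihood ratio of the transcript under the first profile against the second. Take $\lambda=2\ln(1/\delta)/\eps$, so that $\lambda\ge1$ and $\lambda\eps_0\le1/4$. Apply Lemma~\ref{lem:onetest} to each test, conditioned on the earlier outcomes. Under the first profile this gives
\[
\E\exp\Big(\lambda\cL-3\lambda^2\sum_t\xi_t^2o_t\Big)\le1 .
\]
Hence $\E e^{\lambda\cL}\le\delta^{-3/4}$. By Markov's inequality, $\Pr[\cL>\eps]\le\delta^2\cdot\delta^{-3/4}\le\delta$, which implies $(\eps,\delta)$-DP.
\end{proof}

\subsection{Utility of the Private Population Algorithm}

There are at most $2mJR$ tests, and $\Pr[|Z|>W]\le2e^{-\eps_0W}$. So with probability at least $1-\beta/2$, every noise value has magnitude at most $W$. Call such an execution \emph{quiet}. In a quiet execution, a test that fires has $v\ge W\ge1$, and a test that does not fire has $v\le3W$.

We measure progress by the unnormalized relative entropy
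\[
\psi_s(u)=h_s\ln(h_s/u)-h_s+u\qquad(u>0,\text{ with }0\ln0=0).
\]
This function is nonnegative, and it is increasing for $u\ge h_s$.

\begin{lemma}\label{lem:progress}
In a quiet execution, each application of step~3 to level $j$ decreases the sum of $\psi_s(g_s)$ over the types on that level by at least $\frac{b^2}{2}(\ip qh+1)$.
\end{lemma}

\begin{proof}
Since $h_s\le n$, capping a weight at $n$ cannot increase $\psi_s$, so we may ignore the cap. We have $e^{\omega bq_s}-1\le\omega bq_s+b^2q_s$. The decrease is therefore at least
\[
\omega b\ip qh-\sum_sg_s(e^{\omega bq_s}-1)
\;\ge\; b\,\omega\ip q{h-g}-b^2\ip qg
\;=\;bv+b^2\ip qg .
\]
Because $v\ge1$, we have $|\ip q{h-g}|=v+2b\ip qg$, and hence $\ip qh+1\le2v+2\ip qg$. The lemma follows, since $b\ge b^2$.
\end{proof}

Let $n_j$ be the number of players whose reported type ever reaches level $j$.

\begin{lemma}\label{lem:halving}
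In a quiet execution, $n_{j+1}\le n_j/2$ for all $j\le J$. Consequently no reported type reaches level $J+1$, and the algorithm returns from step~2.
\end{lemma}

\begin{proof}
A type enters level $j$ at most once, and it does so with
\[
\psi_s(1/|\cS|)\le h_s\ln(n|\cS|)+1/|\cS| .
\]
While it stays there, its weight changes only in step~3. As $\psi_s\ge0$, the net decrease of $\psi_s$ during its stay is at most this initial value. Summing over the types that enter level $j$ and applying Lemma~\ref{lem:progress}, we get
\begin{equation}\label{eq:budget}
\sum_{\text{updates of level }j}(\ip qh+1)\;\le\;\frac2{b^2}\big(n_j\ln(n|\cS|)+1\big)\;\le\;\frac K2\max\{n_j,1\}.
\end{equation}

The sum of the terms $\ip qh$ is the total charge collected on level $j$, with each type $s$ counted $h_s$ times. Every type that leaves the level has collected at least $K$. So $Kn_{j+1}\le Kn_j/2$ when $n_j\ge1$. When $n_j=0$, clearly $n_{j+1}=0$.

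It follows that $n_j\le n2^{1-j}$. In particular $n_{J+1}<1$, so $n_{J+1}=0$. For $j\le J$ we have $n2^{1-j}\ge1$. So~\eqref{eq:budget} bounds the total number of updates by $\frac K2\sum_{j\le J}n2^{1-j}<Kn\le R$. Hence in some round no test fires.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:core}]
Privacy is Lemma~\ref{lem:private}. The bound $g\in[0,n]^{\cS}$ and the running time are immediate from the algorithm.

Consider the last round of a quiet execution. Its tests use the matrix $A(g)$ of the population that is returned, and none of them fires. So for each resource $e$ and each level $j\le J$, the corresponding vector $q$ satisfies
\[
|\ip q{h-g}|\le2b\ip qg+3W .
\]
The types on level $J+1$ have $g_s=h_s=0$. Summing over the levels gives
\[
|\mu_e-\hat y_e|\le2b\,\hat y_e+3JW .
\]

Now condition on $g$ and draw the actions. By the Chernoff bound (Lemma~\ref{lem:chernoff}), with probability at least $1-\beta/2$, all $e$ satisfy
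\[
|y_e-\mu_e|\le b\mu_e+\frac{\ln(4m/\beta)}{b}\le(2b\,\hat y_e+JW)+W .
\]
The two bounds together give $|y_e-\hat y_e|\le4b\,\hat y_e+5JW=\alpha\hat y_e+\Delta$.

Finally, $J$, $\ln(1/\delta)$ and $\ln(8mJR/\beta)$ are all $O(\Lambda)$, and $K=O((\Lambda+\ln|\cS|)/\alpha^2)$. Substituting these into $\Delta=5JW$ gives the stated bound.
\end{proof}

\section{A Lower Bound on the Capacity}

We now prove Theorem~\ref{thm:lower}. In the network below, changing $O(B)$ reports multiplies the price of one edge by $\Omega(\sqrt m)$. Truthfulness allows each of these changes to multiply it by only $1+O(\eta+1/B)$.

Let $c=\lceil28\kappa^2\rceil$, $n=(c+1)rB$ and $w=1/(1+n/B)$. The network has $r$ disjoint \emph{highways}. Each is a directed path of $2r-1$ edges. Its $r$ odd-numbered edges, called \emph{segments}, have latency $1+y/B$. An origin $o$ has an edge to the tail of every segment. The head of every segment of highway $j$ has an edge to a vertex $u_j$. A \emph{bridge} $e_j$ with latency $w(1+y/B)$ leads from $u_j$ to a common destination $z$. All edges other than segments and bridges have latency $0$.

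There are $4r^2$ edges, and Assumption~\ref{as:cap} holds with $d=1$. The latency of a bridge never exceeds $1$.

We use three kinds of players. A \emph{commuter} travels from $o$ to $z$, so she uses at least one segment of some highway and then that highway's bridge. A \emph{truck} travels from one end of a highway to the other. A \emph{local} travels from $u_j$ to $z$. Trucks and locals each have only one path.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $\bs^0$ consist of $rB$ commuters, together with $cB$ trucks on each highway. Under good behavior some bridge $e_j$ has expected load at most $B$. Fix this $j$. For $k\le cB$, let $\bs^k$ be $\bs^0$ with the first $k$ trucks of highway $j$ replaced by locals at $u_j$. Let $F_k$ be the expected latency plus toll of $e_j$ under good behavior at $\bs^k$. Then $F_k\ge w$, and $F_0\le2\kappa w$ because the mediator is $\kappa$-moderate.

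\emph{The price of the bridge grows slowly.} At $\bs^k$, the $k$th local can report that she is a truck and then take the bridge. The mediator sees $\bs^{k-1}$, so her expected cost is $F_{k-1}+w/B$. Her cost under good behavior is $F_k$, and her travel time is no larger. Hence $(1-\eta)F_k\le(1+1/B)F_{k-1}$. Since $1/(1-\eta)\le e^{2\eta}$ for $\eta\le1/2$,
\begin{equation}\label{eq:slow}
F_{cB}\le2\kappa w\,e^{c+2c\eta B}.
\end{equation}

\emph{The bridge ends up crowded.} Consider $\bs^{cB}$, where only commuters use highway $j$. Let $\nu B$ be the smallest expected load of a segment of this highway. A commuter can ignore her suggestion and use only that segment, the bridge $e_j$ and two edges of latency $0$. By moderation, those two edges have no toll. So this deviation costs her at most
\[
\big(\kappa(1+\nu)+1/B\big)+\kappa\le\kappa(3+\nu)
\]
in expectation. As $\eta\le1/2$, every commuter has expected travel time at most $2\kappa(3+\nu)$.

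On the other hand, the $rB$ commuters together spend expected time at least $\sum_e\E[y_e^2]/B\ge r\nu^2B$ on the segments of highway $j$. So $\nu^2\le2\kappa(3+\nu)$, which implies $\nu\le4\kappa$. Each commuter's expected travel time is therefore at most $14\kappa^2\le c/2$.

Every segment of another highway carries $cB$ trucks and has latency greater than $c$. By Markov's inequality, each commuter uses highway $j$, and hence $e_j$, with probability at least $1/2$. Thus $F_{cB}\ge wr/2$.

Comparing with~\eqref{eq:slow} gives $2c\,\eta B\ge\ln r-\ln(4\kappa)-c$. Since $m=4r^2$, the theorem follows for all large enough $r$.
\end{proof}

\section{Mediators for Other Games and Markets}\label{sec:more}

We now apply Theorem~\ref{thm:core} to other planners. In this section $\tilde O$ hides powers of $\Lambda$, and $|\cS|\ge2$. A self-consistent population need not lead to the plan that the planner would choose for the true population. What carries over is any property that is certified by the choices of individual types together with the loads.

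\subsection{Games without a Potential}

Suppose each type has finitely many actions. A player of type $s$ who plays $a$ at total load $y$ has cost $\phi_s(a,y)\in[0,1]$. Say that the game has capacity $B$ if
\[
|\phi_s(a,y)-\phi_s(a,y')|\le\max_e\Big|\ln\frac{y_e+B}{y'_e+B}\Big|
\qquad\text{for all $s$, $a$ and }y,y'\in\R^m_{\ge0}.
\]
Costs may differ between types, and they need not be monotone or additive over resources.

\begin{corollary}
Let $\eta\in(0,1]$. Capacity $\tilde O(\sqrt{\log|\cS|}/\eta^3)$ suffices for an $(\eta,n^{-2})$-JDP weak mediator, without tolls, under which no unilateral deviation from good behavior gains more than $\eta$ at any profile. With probability at least $1-n^{-2}$, its suggestions form a pure Nash equilibrium up to additive error $\eta$.
\end{corollary}

\begin{proof}
By Kakutani's theorem, for each $g$ there are distributions $\sigma_s(g)$ such that each is supported on minimizers of $\phi_s(\cdot,\hat y(g))$. Run $\pop$ with this planner, with $\alpha=\eps=\eta/9$ and $\beta=\delta=\eta/(9n^2)$, and suggest independent draws. Take $B\ge\Delta/\alpha$, so that also $1/B\le\alpha$.

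Fix a player $i$, and let $D(g)=\min_a\phi_{s_i}(a,\hat y(g))$. When~\eqref{eq:accurate} holds, costs at $y$ and at $\hat y$ differ by at most $2\alpha$. Replacing one player's action moves each load by at most $1$, which changes costs by at most a further $\alpha$. So in an accurate run, good behavior costs at most $D+2\alpha$. After any report, every action costs at least $D-3\alpha$. This gives the claim about pure equilibria.

By~\eqref{eq:dpexp}, a false report lowers $\E D$ by at most $\eps+\delta$. The gain from any deviation is therefore at most $5\alpha+2\beta+\eps+\delta\le\eta$.
\end{proof}

\subsection{Packing under JDP}

Suppose resource $e$ has supply $c_e\ge B$. Each type has finitely many actions with nonnegative values, including a null action with no value and no usage. The goal is to maximize the total value.

\begin{corollary}
Let $\alpha\le1/4$. Supply $B=\tilde O(\sqrt{\log|\cS|}/(\alpha^2\eps))$ suffices for an $(\eps,\delta)$-JDP algorithm that, with probability at least $1-\beta$, outputs a feasible integral allocation of value at least $(1-4\alpha)\OPT$.
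\end{corollary}

\begin{proof}
The planner solves the packing linear program for $g$ with supplies $(1-2\alpha)c_e$, and takes optimal dual prices $p\ge0$. By complementary slackness, every type with $g_s>0$ is assigned only actions that maximize value minus price. We assign such an action to the other types too. Also, $p_e>0$ implies $\hat y_e=(1-2\alpha)c_e$.

Take $B\ge\Delta/\alpha$. By Theorem~\ref{thm:core}, with probability at least $1-\beta$, $|y_e-\hat y_e|\le2\alpha c_e$ for all $e$. Then the allocation is feasible, and $\ip py\ge(1-4\alpha)\ip pc$. Let $u_i\ge0$ be player $i$'s largest value minus price. The total value is $\sum_iu_i+\ip py$, while $\OPT\le\sum_iu_i+\ip pc$ by weak duality. Privacy follows from the billboard lemma.
\end{proof}

So the $\Omega(\sqrt m)$ lower bound of~\cite{HZ18} does not extend to problems with polynomially many types, even when each action uses most of the resources.

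\subsection{Exactly Strategyproof Markets}

Now the resources are goods with integer supplies $c_e\ge B$. All types share one set of outcomes. Each outcome $a$ consumes a bundle $x(a)\in\{0,1\}^m$, and there is a null outcome that consumes nothing. Agents maximize the expected utility of their own outcomes. Outcomes may include payments, but need not.

Call a planner \emph{envy-free} if, for every $g$, each type $s$ weakly prefers $\sigma_s(g)$ to every $\sigma_{s'}(g)$ and to the null outcome. Say that it has \emph{slack} $\rho$ if $\hat y_e(g)\le(1-\rho)c_e$ for all $g$ and $e$.

\begin{theorem}\label{thm:market}
Let $\rho,\beta\in(0,1/2]$, and fix an envy-free planner with slack $\rho$. Supply $B=\tilde O(\sqrt{\log|\cS|}/\rho^4)$ suffices for a mechanism that never exceeds any supply and in which truthful reporting is exactly a dominant strategy. The mechanism sets each agent aside with probability $\rho/20$ and computes a population $g$. For every profile, with probability at least $1-\beta$, all the other agents receive their draws from $\sigma_{s_i}(g)$, and the consumption of each good $e$ is within $\rho c_e/2$ of $\hat y_e(g)$.
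\end{theorem}

For example, the planner may compute a competitive equilibrium from equal incomes~\cite{HZ79} for the reduced supplies. Then all the agents who are not set aside choose from one budget set, and every good with a positive price is nearly sold out.

\begin{proof}
Let $\alpha=\eps=\rho/20$, $\beta_0=\beta/4$ and $\delta=\beta_0/n$. The mechanism has three steps.
\begin{enumerate}
\item Put each agent in a sample independently with probability $\alpha$. Sampled agents get the null outcome.
\item Run $\pop$ with failure probability $\beta_0$ on the sampled reports, treating all others as $\bot$. Use the planner $g'\mapsto(\sigma_s(g'/\alpha))_s$. If the output is $g'$, put $g=g'/\alpha$.
\item Draw an outcome from $\sigma_{s_i}(g)$ for each remaining agent, independently. Serve these agents in a fixed order. Once any good runs out, all later agents get the null outcome.
\end{enumerate}

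No supply is ever exceeded. A sampled agent's report does not affect her outcome. An unsampled agent's report affects neither $g$ nor whether she is served. It only selects one of the lotteries $\sigma_s(g)$, so truth is optimal by envy-freeness.

For accuracy, let $\hat y=\hat y(g)$. Let $\mu_e$ be the sum of $A(g)_{e,s_i}$ over all agents, and let $X_e$ be the same sum over the sample. Let $\Gamma$ be the error term of Lemma~\ref{lem:transfer} for the failure parameter $\beta_0$. Take $B$ large enough that $\Delta$, $\Gamma$ and $\ln(2m/\beta_0)$ are all at most $\alpha^2B$.

By Theorem~\ref{thm:core}, except with probability $\beta_0$, all $e$ satisfy $|X_e-\alpha\hat y_e|\le2\alpha^2c_e$. In particular $X_e\le\alpha c_e$.

The population $g$ is DP in the bits that record membership in the sample. So by Lemma~\ref{lem:transfer}, except with probability $2\beta_0$, all $e$ satisfy
\[
e^{-2\alpha}(X_e/\alpha-\alpha c_e)\le\mu_e\le e^{2\alpha}(X_e/\alpha+\alpha c_e).
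\]
Thus $|\mu_e-X_e/\alpha|\le5\alpha c_e$. The expected demand of the unsampled agents, $\mu_e-X_e$, is then within $8\alpha c_e$ of $\hat y_e$, and so it is at most $c_e$.

By Lemma~\ref{lem:chernoff}, except with probability $\beta_0$, their drawn demand for each good is within $2\alpha c_e$ of its expectation. It is therefore within $10\alpha c_e=\rho c_e/2$ of $\hat y_e$. This is less than $c_e$, so no good runs out and every unsampled agent is served.
\end{proof}

\appendix

\section{Tools from Probability and Differential Privacy}

\begin{lemma}[Chernoff bound]\label{lem:chernoff}
Let $Y$ be a sum of independent $[0,1]$-valued random variables, and let $\mu=\E Y$. For $b\in(0,1]$ and $t>0$,
\[
\Pr\big[|Y-\mu|>b\mu+t/b\big]\le2e^{-t}.
\]
\end{lemma}

\begin{proof}
For $u\in[0,1]$ we have $e^{\pm bu}\le1\pm bu+b^2u$. So $\E e^{\pm b(Y-\mu)}\le e^{b^2\mu}$, and Markov's inequality gives the claim.
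\end{proof}

The next proof uses two standard facts. First, following an $(\eps,\delta)$-DP algorithm by an $(\eps,0)$-DP algorithm, which may depend on the first output, is $(2\eps,\delta)$-DP. Second, suppose each of $T$ candidates has a score that changes by at most $1$ when one input changes. The exponential mechanism~\cite{MT07} picks a candidate with probability proportional to $\exp(\eps\cdot\text{score}/2)$. It is $(\eps,0)$-DP, and its expected score is within $(2/\eps)\ln T$ of the maximum (see~\cite{BNSSSU16}).

\begin{lemma}\label{lem:transfer}
Let $S\in\{0,1\}^n$ have independent coordinates with mean $\pi\in(0,1)$. Let $\eps\le1$, $\beta\le1/2$ and $\delta\le\beta/n$. Suppose an algorithm that is $(\eps,\delta)$-DP in $S$ outputs $q^1,\dots,q^m\in[0,1]^n$. Then with probability at least $1-2\beta$, every output vector $q$ satisfies
\[
e^{-2\eps}\pi\|q\|_1-\Gamma\le\ip{q}{S}\le e^{2\eps}\pi\|q\|_1+\Gamma,
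\qquad\text{where }\Gamma=O\big(\eps^{-1}\ln(m/\beta)\big).
\]
\end{lemma}

\begin{proof}
We follow the monitor argument of~\cite{BNSSSU16}. Run $k=\lceil1/\beta\rceil$ independent copies of the algorithm on independent samples $S^1,\dots,S^k$. Give each vector $q$ output by copy $t$ the score $\ip q{S^t}-e^{2\eps}\pi\|q\|_1$, and add a dummy candidate with score $0$. Select one of these $km+1$ candidates by the exponential mechanism. The whole procedure is $(2\eps,\delta)$-DP in the $kn$ bits.

Let $Q_{t,i}$ be the $i$th coordinate of the selected vector if it comes from copy $t$, and $0$ otherwise. The selected score is $\sum_{t,i}Q_{t,i}(S^t_i-e^{2\eps}\pi)$. Fix $t$ and $i$, and put $a=\E Q_{t,i}$ and $a_1=\E[Q_{t,i}\mid S^t_i=1]$. The bits are independent, so~\eqref{eq:dpexp} gives
\[
a_1\le e^{2\eps}a+\delta\qquad\text{and}\qquad a\le e^{2\eps}a_1+\delta .
\]
By the first inequality, the $(t,i)$ term has expectation $\pi(a_1-e^{2\eps}a)\le\delta$. So the expected selected score is at most $kn\delta\le2$.

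The maximum score is nonnegative, and its expectation is at most $2+(2/\eps)\ln(km+1)$. Define $\Gamma$ to be twice this number. By Markov's inequality, with probability at least $1/2$ no score exceeds $\Gamma$. If a single copy violates the upper bound with probability $f$, then $(1-f)^k\ge1/2$, and so $f\le\beta$.

The lower bound follows in the same way, with the score $e^{-2\eps}\pi\|q\|_1-\ip q{S^t}$ and the second inequality.
\end{proof}

\end{document}
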